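# The conversion bandwidth of MDS and locally repairable codes for all parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Code conversion re-encodes stored data from a code of dimension $k^I$ into a code of dimension $k^F$. The least amount of data that must be read was known only when one dimension divides the other, and for locally repairable codes (LRCs) only under further restrictions. We determine it for all $k^I\ne k^F$ and all numbers of parities, for MDS codes and for optimal-distance LRCs whose local groups are preserved. The answer is given by explicit cut-set inequalities, which hold for nonlinear codes and are attained by linear ones.

The general construction lets different codewords use different codes with the same parameters. For MDS codes we show that a single initial code and a single Reed–Solomon final code achieve the same bandwidth. The only possible exceptions occur when the number of parities drops by at least two and $k^F \bmod k^I$ lies in a bounded window.

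## 1. The problem and previous work

### Model

A node stores one symbol of a finite alphabet $\Sigma$, typically $\mathbb F_q^\alpha$. All logarithms and entropies are in base $|\Sigma|$. We write $x^+=\max(x,0)$ and $\beta(E)=\sum_{v\in E}\beta_v$.

A **$(k,g,r,\ell)$-code** has $k$ data nodes, divided into sets of size $r$. Each set has $\ell$ local parities that depend only on it. The set and its local parities form a **group**, which can correct any $\ell$ erasures. There are also $g$ global parities, and the whole code corrects any $g+\ell$ erasures. Linearity is not assumed.

These are the optimal-distance LRCs of [8, 9, 10]. For $r=1$ and $\ell=0$ they are the systematic $[k+g,k]$ MDS codes. A codeword is called a **stripe**.

Fix $k^I\ne k^F$, both multiples of $r$, and fix $g,h\ge1$. Put
$$M=\operatorname{lcm}(k^I,k^F),\qquad \lambda^I=M/k^I,\qquad \lambda^F=M/k^F .$$
A **conversion** turns $\lambda^I$ stripes with parameters $(k^I,g,r,\ell)$ into $\lambda^F$ stripes with parameters $(k^F,h,r,\ell)$. The groups stay in place and are repartitioned, and the old global parities are discarded. Each initial node sends a function of its content to a coordinator, who computes the new global parities. These are the *stable* conversions of the literature. Papers on MDS codes write $r^I,r^F$ for our $g,h$.

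The **read bandwidth** is the total size of what is sent. The designer chooses the alphabet, the codes and the partitions. There are two versions of the optimum:

- $\gamma$ is the infimum of the read bandwidth when different stripes may use different codes, as in [11].
- $\gamma_1$ is the infimum when all initial stripes use one code and all final stripes use one code, as in [1].

Clearly $\gamma\le\gamma_1$.

### What was known

Maturana and Rashmi introduced convertible codes [1]. For linear MDS codes, the minimum number of nodes *accessed* is known for all parameters (Maturana, Mukka and Rashmi [2]). The minimum *bandwidth* was known in the following cases of the merge regime ($k^I\mid k^F$) and the split regime ($k^F\mid k^I$).

| Codes | Regime | Range | Source |
|---|---|---|---|
| MDS | merge | all | Maturana–Rashmi [3] |
| MDS | split | $g\le k^F$ or $h\ge k^F$ | Maturana–Rashmi [4], Singhvi–Chopra–Rashmi [5], Wang–Hu [6] |
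| linear MDS | split | $h<k^F<g$ | Wang–Hu [7] |
| LRC | merge | $h\le r$ | Maturana–Rashmi [8], Chopra–Singhvi–Rashmi [9] |
| LRC | split | $g,h\le r$ | Shi–Fang [10] |

Shi and Fang ask what happens when $g$ or $h$ exceeds $r$. To our knowledge, the general regime, in which neither dimension divides the other, was open even for MDS codes.

## 2. Results

The **layout** of a conversion is the matrix $m=(m_{ij})$, where $m_{ij}$ counts the groups shared by initial stripe $i$ and final stripe $j$. Layouts are the nonnegative integer $\lambda^I\times\lambda^F$ matrices with row sums $k^I/r$ and column sums $k^F/r$. We write $m_i$ for row $i$.

Consider an initial stripe with row $\mu=(\mu_j)$. Its nodes consist of the set $P$ of global parities and the **cells** $C_j$, where $C_j$ is the union of the $\mu_j$ groups that go to final stripe $j$. Call a set $E$ of these nodes **decodable** if
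$$|E\cap P|+\sum_{j:\ |E\cap C_j|>h+\ell}|E\cap C_j|\ \le\ g+\ell. \tag{1}$$
Subsets of decodable sets are decodable.

Let $\tau(E)$ be the number of groups that meet $E$. Let $\mathcal P(\mu)$ be the polytope of vectors $\beta$, with one coordinate $\beta_v\in[0,1]$ for each node of the stripe, such that
$$\beta(E)\ \ge\ |E|-g-\ell\,\tau(E)\qquad\text{for every decodable }E. \tag{2}$$
Let $\Phi(\mu)$ be the minimum of $\sum_v\beta_v$ over $\mathcal P(\mu)$.

**Theorem 1.** *For all parameters,*
$$\gamma=\min_{\text{layouts }m}\ \sum_i\Phi(m_i).$$
*More precisely, the following hold.*

*(a) In any conversion with layout $m$, and for uniformly random data, the entropies of the downloads from stripe $i$ form a point of $\mathcal P(m_i)$.*

*(b) Any choice of rational points in the polytopes $\mathcal P(m_i)$ gives the download sizes of a conversion between linear codes, over every sufficiently large finite field. Each node simply sends some of its stored subsymbols.*

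*(c) In the merge and split regimes, $\gamma_1=\gamma$.*

For MDS codes we can usually solve the linear program in closed form and use a single code. Write
$$k^F=ak^I+b,\qquad 0\le b<k^I,$$
so that $a=0$ and $b=k^F$ when $k^F<k^I$. Put $\bar g=\max(g,h)$ and define
$$\varphi(\mu)=\max_{J\neq\emptyset}\frac{g\,\big(\sum_{j\in J}(\mu_j-h)\big)^+}{\bar g+(|J|-1)h},\qquad \gamma_\varphi=M-\max_m\sum_i\varphi(m_i),$$
$$\kappa=\frac{g\,(g-h-1)^+}{h},\qquad \theta=\frac{(g+h)(h+\kappa)}{h}.$$
The numbers $\kappa$ and $\theta$ depend only on $g$ and $h$.

**Theorem 2.** *For MDS codes the following hold.*

*(a) $\gamma_1\le\gamma_\varphi$. The final code is an interleaved Reed–Solomon code. The initial code depends only on $k^I,g,h$ and an upper bound on $k^F$.*

*(b) If $g\le h+1$, or $b\le h$, or $b>\theta$, then $\gamma_1=\gamma=\gamma_\varphi$.*

*(c) If $g\le h$ or $b\le h$, this common value is*
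$$M-\min\{1,g/h\}\Big[a\lambda^F(k^I-h)^++(\lambda^I-a\lambda^F)(b-h)^+\Big]. \tag{3}$$

*(d) Whenever $k^I>\kappa$, we have $\gamma\le\gamma_1\le\frac{k^I}{k^I-\kappa}\,\gamma$.*

For $g=h$, formula (3) equals the read access cost in [2], so the codes of [2] are also bandwidth-optimal. For $g\ne h$ one can often do better:

- For $[9,6]\to[14,10]$, the optimum is $25.5$. Reading whole nodes as in [2] costs $30$.
- For $[23,20]\to[10,8]$, two rows with nonzero entries $8,8,4$ are optimal. The optimum is $25.6$, against $28$.

The next theorem shows that our model loses nothing for MDS codes.

**Theorem 3.** *Allow nonsystematic, nonlinear MDS encodings of the blocks of the two partitions, and allow the conversion to keep or replace any nodes. Then the read bandwidth plus the number of nodes written is at least $\gamma+\lambda^Fh$. Stable conversions attain this value.*

Section 7 reduces the merge and split regimes for LRCs to a program in two variables, for all $g$ and $h$. This answers the question of Shi and Fang.

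**Credit for ideas.** Cut-set arguments for storage go back to [12], and entropy arguments for conversion appear in [5, 9, 10]. Choosing coefficients generically is standard in network coding. Section 5 uses piggybacking [13], as in [3, 4], together with the Vandermonde matrices of [1]. It assigns one tensor factor to each task, a device familiar from optimal-repair codes such as [14].

## 3. The lower bound

**Proof of Theorem 1(a).** Let the data be uniform, and fix an initial stripe. Let $X_v$ be the content of node $v$, let $D_v$ be its download, and put $\beta_v=\mathsf H(D_v)\le1$. Let $E$ be decodable, and let $\bar E$ be its complement in the stripe.

Suppose we know $X_{\bar E}$, $D_E$, and all other initial stripes. Then we know every download, and hence every new node. In final stripe $j$, only the nodes of $E\cap C_j$ are unknown. If there are at most $h+\ell$ of them, the final code recovers them. By (1), at most $g+\ell$ nodes of the initial stripe now remain unknown, and the initial code recovers those.

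The other initial stripes are independent of this one. Therefore
$$\beta(E)\ \ge\ \mathsf H(D_E)\ \ge\ \mathsf H(X_E\mid X_{\bar E})\ =\ k^I-\mathsf H(X_{\bar E}).$$
In each group disjoint from $E$, the local parities are functions of other nodes of $\bar E$. Deleting them from $\bar E$ leaves $k^I+g+\ell\tau(E)-|E|$ nodes. This number bounds $\mathsf H(X_{\bar E})$ from above, which gives (2). ∎

**Proof of Theorem 3.** Here $m_{ij}$ is the number of message symbols common to the blocks encoded by initial stripe $i$ and final stripe $j$. Let $m'_{ij}$ be the number of nodes of initial stripe $i$ that are kept unchanged in final stripe $j$.

Each such node is a function of either block, and hence of the $m_{ij}$ common symbols. Since $k^I\ne k^F$, we have $m_{ij}+1\le\max(k^I,k^F)$. So any $m_{ij}+1$ such nodes would be independent and uniform, by the MDS property of the stripe of larger dimension. It follows that $m'_{ij}\le m_{ij}$.

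Form the cell $C_j$ from these $m'_{ij}$ nodes and $m_{ij}-m'_{ij}$ discarded nodes, which we call padding. Exactly $g$ discarded nodes remain, and they form $P$. Put $\beta_v=1$ on padding nodes and $\beta_v=\mathsf H(D_v)$ elsewhere.

The previous proof gives (2), with $\ell=0$, for decodable sets without padding. Adding a padding node increases both sides by one. So $\beta\in\mathcal P(m_i)$.

If there are $p$ padding nodes in all, the read bandwidth is therefore at least $\sum_i\Phi(m_i)-p$. The number of nodes written is $\lambda^Fh+p$. Add the two and apply Theorem 1. ∎

## 4. Codes that attain the bound

**Lemma 4.** *Let $N\subseteq Y$ be finite-dimensional spaces over $\mathbb F_q$. Let $Y_1,\dots,Y_s\subseteq Y$ have dimension at most $d$, and let $q>sd$. Then any linear map $N\to\mathbb F_q^d$ that is injective on every $N\cap Y_i$ extends to a linear map $Y\to\mathbb F_q^d$ that is injective on every $Y_i$.*

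*Proof.* The extensions form an affine space. Fix $i$, and complete a basis of $N\cap Y_i$ to a basis of $Y_i$. The added vectors are independent modulo $N$, so their images can be chosen freely. Hence some extension is injective on $Y_i$.

Thus some maximal minor of the restriction to $Y_i$ is a nonzero polynomial on the affine space, of degree at most $d$. The product of these $s$ minors has degree less than $q$, so it is nonzero at some point. ∎

Taking $N=0$ and passing to subspaces, we also get the following. For any $s$ subspaces, some linear map to $\mathbb F_q^d$ has the largest possible rank on each of them.

**Proof of Theorem 1(b).** We first choose a short linear summary $\Gamma_C$ of the unread part of each cell $C$. We then build initial codes whose checks reveal these summaries, and final codes that need nothing else from the unread data.

Put $u_v=1-\beta_v$ for initial nodes, and $u_v=0$ for the new global parities. Choose $\alpha$ so that every $\alpha u_v$ is an integer. Node $v$ stores a vector in $\mathbb F_q^\alpha$, whose first $\alpha u_v$ coordinates are *unread* and whose other coordinates are *read*. We use Lemma 4 finitely many times, with $s$ and $d$ independent of $q$.

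For a set $E$ of nodes in an initial or final stripe whose global parities form the set $P$, define
$$\delta(E)=u(E\cap P)+\sum_{\text{groups }G}\big(u(E\cap G)-\ell\big)^+ .$$
Inequality (2) says that $u(E)-\ell\tau(E)\le g$. Apply it after removing from $E$ every group with $u(E\cap G)\le\ell$. This gives, in each initial stripe,
$$\delta(E)\le g\qquad\text{for every decodable }E. \tag{4}$$
Conversely, (4) implies (2).

*Step 1: local checks.* Fix an $\ell\alpha\times(r+\ell)\alpha$ Vandermonde matrix in which any $\ell\alpha$ columns are independent. Use it as the check matrix of every group. For $\ell=0$ there are no local checks.

For a set $E$ of nodes in a stripe, let $Y(E)$ be the space of vectors supported on $E$ that satisfy all local checks. Let $N(E)\subseteq Y(E)$ consist of those vectors whose read coordinates vanish. Then
$$\dim N(E)=\alpha\,\delta(E),\qquad \dim Y(E)=\alpha\Big(|E\cap P|+\sum_G(|E\cap G|-\ell)^+\Big).$$
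When $E$ is the whole stripe we write just $Y$ and $N$. Note that $N(E)=N\cap Y(E)$.

In a stripe with $p$ global parities, call $E$ a *test set* if $|E|\le p+\ell$. For a test set, $\dim Y(E)\le p\alpha$. Indeed, if some group contributes to the sum, the bracket is at most $|E|-\ell$. Otherwise it is at most $|P|$.

Suppose a linear map $H:Y\to\mathbb F_q^{p\alpha}$ is injective on $Y(E)$ for every test set $E$. Then $\ker H$ corrects $p+\ell$ erasures. Also $H$ is bijective on $Y(P)$, so the groups can be filled freely and they determine the global parities. Thus $\ker H$ is a code with the required parameters. We now construct such an $H$ for every stripe.

*Step 2: summaries.* For each cell $C$, let
$$R_C=\max\{\delta(E):E\subseteq C,\ |E|\le h+\ell\},$$
and let $E_C$ attain the maximum. By Lemma 4, choose
$$\Gamma_C:N(C)\to\mathbb F_q^{\alpha R_C}$$
with rank $\alpha\min(\delta(E),R_C)$ on $N(E)$ for every $E\subseteq C$. In particular, $\Gamma_C$ is injective on $N(E)$ whenever $|E|\le h+\ell$.

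*Step 3: initial codes.* Fix an initial stripe, so that $N=N(P)\oplus\bigoplus_C N(C)$. Let $\Gamma$ be the direct sum of the maps $\Gamma_C$, extended by zero on $N(P)$. Put $z=g-\sum_CR_C$. For a test set $E$,
$$\dim\big(N(E)\cap\ker\Gamma\big)=\alpha\Big(u(E\cap P)+\sum_C\big(\delta(E\cap C)-R_C\big)^+\Big). \tag{5}$$

Form $E'$ from $E$ by replacing $E\cap C$ with $E_C$ in every cell where $\delta(E\cap C)<R_C$. The replaced cells do not contribute to (1), and $|E|\le g+\ell$. So $E'$ is decodable, and (4) gives
$$u(E\cap P)+\sum_C\max\big(\delta(E\cap C),R_C\big)=\delta(E')\le g .$$
Hence (5) is at most $\alpha z$. In particular $z\ge0$.

By Lemma 4, choose $\Theta:N\to\mathbb F_q^{\alpha z}$ injective on all the spaces $N(E)\cap\ker\Gamma$. Then $(\Gamma,\Theta):N\to\mathbb F_q^{\alpha g}$ is injective on $N(E)$ for every test set. By Lemma 4 again, it extends to a map $H^I$ on $Y$ that is injective on $Y(E)$ for every test set. The initial code is $\ker H^I$.

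*Step 4: final codes.* Fix a final stripe. Now $N=\bigoplus_CN(C)$, the sum being over the cells it receives. Let $\Gamma=\bigoplus_C\Gamma_C$.

By Step 2, $\Gamma$ is injective on $N(E)$ for every test set $E$. The image has dimension at most $\dim Y(E)\le h\alpha$. Choose a linear map $L$ into $\mathbb F_q^{h\alpha}$ that is injective on all these images. By Lemma 4, $L\Gamma$ extends to a map $H^F$ on $Y$ that is injective on $Y(E)$ for every test set. The final code is $\ker H^F$.

*Step 5: conversion.* Everything is linear. So it suffices to show that the new parities vanish whenever all read coordinates of the initial nodes vanish.

In that case each initial stripe $x$ lies in its space $N$, and $(\Gamma,\Theta)x=H^Ix=0$. Thus $\Gamma_Cx_C=0$ for every cell.

In a final stripe, take the contents $x_C$ of its cells and set the global parities to zero. The resulting vector $y$ lies in $N$ and satisfies $H^Fy=L\Gamma y=0$. So $y$ is the final codeword for these data, and its global parities are zero. ∎

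A rational linear program has a rational optimum, so (a) and (b) give the formula for $\gamma$.

**Proof of Theorem 1(c).** In the merge regime there is one final stripe, and each initial stripe has a single cell. Make identical choices for all initial stripes.

In the split regime there is one initial stripe, and its cells have equal size. Averaging over the symmetries of (2) gives a rational optimum that is constant on the union of the cells. Use the same $\Gamma_C$ for all cells. Each final stripe receives one cell, so we can make identical choices in Step 4. ∎

## 5. One MDS code for all stripes

In this section and the next, $r=1$ and $\ell=0$. Write $k=k^I$ and $\mathbb F=\mathbb F_q$, with $q$ sufficiently large.

Choose $\omega\in\mathbb F^*$ of order at least $k^F+h$ such that every minor of
$$(\omega^{sv})_{0\le s<\bar g,\ 1\le v\le k}$$
is nonzero. This is possible because each minor is a nonzero polynomial in $\omega$: by the rearrangement inequality, exactly one permutation contributes its top degree.

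Put $c_v=(\omega^{sv})_{0\le s<h}\in\mathbb F^h$. Nodes store vectors in a space $V$. For data $X_1,\dots,X_k\in V$ and an interval $I\subseteq[k]$, put
$$S_I=\sum_{v\in I}c_v\otimes X_v\ \in\ \mathbb F^h\otimes V .$$
A **task** is a sequence $I_1<\dots<I_t$ of disjoint nonempty intervals of $[k]$, with $t\ge1$. If $g\le h$, we allow only $t=1$.

**Proposition 5.** *There is one systematic linear $[k+g,k]$ MDS array code with the following property. For every task, one can learn $S_{I_1},\dots,S_{I_t}$ and all data nodes outside the intervals by downloading*
$$k-u\sum_{j=1}^t(|I_j|-h),\qquad\text{where } u=\frac{g}{\bar g+(t-1)h}. \tag{6}$$

In both cases below we impose finitely many polynomial nonvanishing conditions, of degree independent of $q$. If each can be met separately, then all can be met together for large $q$.

*Proof for $g\le h$.* This case is a form of the piggyback construction of [3]. Take $V=\mathbb F^h$ and a subspace $U$ of dimension $g$. The parities are $\Psi S_{[k]}$, for a linear map $\Psi:\mathbb F^h\otimes V\to\mathbb F^g\otimes V$.

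We require the code to be MDS, which holds when $\Psi$ projects $\mathbb F^h$ onto its first $g$ coordinates. We also require $\Psi$ to be injective on $\mathbb F^h\otimes U$. This is possible because that space and the target both have dimension $gh$.

Download all parities, all data outside $I_1$, and $X_v \bmod U$ for $v\in I_1$. The cost is $g+k-|I_1|g/h$, which is (6). If these downloads vanish, then $S_{[k]}=S_{I_1}\in\mathbb F^h\otimes U$ and $\Psi S_{I_1}=0$. Hence $S_{I_1}=0$. By linearity, the downloads determine $S_{I_1}$.

*Proof for $g>h$.* Each task adds its own piggybacks to the parities. We arrange that, from the point of view of any one task, the piggybacks of the other tasks contribute only linear functions of the quantities being sought.

**The code.** For a task $\pi$ with $t$ intervals, take a space $V^\pi$ of dimension $g+(t-1)h$ and a subspace $U^\pi$ of dimension $g$. Let $V=\bigotimes_\pi V^\pi$. For the $j$-th interval of $\pi$, let $p(\pi,j)$ be its first position, and introduce maps
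$$A^\pi_j\in GL(V^\pi),\qquad \Psi^\pi_j:\mathbb F^h\otimes V^\pi\to\mathbb F^{g-h}\otimes V^\pi .$$
Let $A^\pi(v)=A^\pi_j$ if $v$ lies in the $j$-th interval of $\pi$. If $v$ lies in no interval of $\pi$, let $A^\pi(v)$ be the identity. Define
$$B_v=\bigotimes_\pi A^\pi(v),\qquad \widehat\Psi^\pi_j=\Psi^\pi_j\otimes\bigotimes_{\sigma\ne\pi}A^\sigma\big(p(\pi,j)\big).$$
Thus $\widehat\Psi^\pi_j$ maps $\mathbb F^h\otimes V$ to $\mathbb F^{g-h}\otimes V$.

Put $c'_v=(\omega^{sv})_{h\le s<g}$. The first $h$ parities and the last $g-h$ parities are
$$Q'=S_{[k]},\qquad Q''=\sum_{v=1}^kc'_v\otimes B_vX_v+\sum_{\sigma,i}\widehat\Psi^\sigma_i\,S_{[p(\sigma,i),\,k]}. \tag{7}$$
If every $A$ is the identity and every $\Psi$ is zero, this is an interleaved scalar MDS code. So the determinants that express the MDS property are nonzero polynomials in the entries of the maps $A$ and $\Psi$.

**The download.** Fix a task $\pi=(I_1,\dots,I_t)$. Let $V'=\bigotimes_{\sigma\ne\pi}V^\sigma$, and put
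$$W=U^\pi\otimes V',\qquad W_j=(A^\pi_j)^{-1}U^\pi\otimes V'.$$
Each of these spaces has dimension $u\dim V$. Download:

- all data outside the intervals;
- $X_v\bmod W_j$ for $v\in I_j$;
- all of $Q'$;
- each node of $Q''$ modulo $W$.

Since $h+(g-h)(1-u)=thu$, the total cost is (6).

**Decoding.** Suppose all downloads vanish, and write $S_j=S_{I_j}$. We must show that every $S_j$ is zero. We have $X_v\in W_j$ on $I_j$, and $X_v=0$ outside the intervals. So $S_j\in\mathbb F^h\otimes W_j$, and the first sum in (7) vanishes modulo $W$.

Consider a term of the second sum, and put $p=p(\sigma,i)$. Then
$$S_{[p,k]}=\sum_{j:\ \min I_j\ge p}S_j+T .$$
Here $T=0$ unless $p\in I_j$ and $p>\min I_j$ for some $j$. In that case $\sigma\ne\pi$ and $T\in\mathbb F^h\otimes W_j$. The map $\widehat\Psi^\sigma_i$ then acts on the factor $V^\pi$ as $A^\pi(p)=A^\pi_j$. So $\widehat\Psi^\sigma_iT$ vanishes modulo $W$.

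It follows that $(S_1,\dots,S_t)$ lies in the kernel of the map
$$\Lambda_\pi:\ \bigoplus_j\mathbb F^h\otimes W_j\ \longrightarrow\ (\mathbb F^h\otimes V)\oplus(\mathbb F^{g-h}\otimes V/W),$$
$$\Lambda_\pi(S_1,\dots,S_t)=\Big(\sum_jS_j,\ \ \sum_{\sigma,i}\widehat\Psi^\sigma_i\sum_{j:\ \min I_j\ge p(\sigma,i)}S_j\ \bmod W\Big).$$
The domain and the target have the same dimension, because
$$thg=h\big(g+(t-1)h\big)+(g-h)(t-1)h .$$
Use $A^\pi_j$ to identify $W_j$ with $W$. Then $\det\Lambda_\pi$ is a rational function of the entries of the maps $A$ and $\Psi$. It remains to show that this function is not identically zero.

For all $\sigma\ne\pi$, set $A^\sigma_i$ to the identity and $\Psi^\sigma_i$ to zero. Then $\Lambda_\pi$ acts as the identity on the factor $V'$, which we may ignore.

Choose the maps $A^\pi_j$ so that the spaces $(A^\pi_j)^{-1}U^\pi$ span $V^\pi$. This is possible since $tg\ge g+(t-1)h$. The first component of $\Lambda_\pi$ is now surjective.

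The second component is $\sum_j(\Psi^\pi_1+\dots+\Psi^\pi_j)S_j$ modulo $U^\pi$, and this can be any linear map. Choose it to be bijective on the kernel of the first component. Then $\Lambda_\pi$ is invertible.

For large $q$, one choice therefore makes every $A^\pi_j$ and every $\Lambda_\pi$ invertible and makes the code MDS. ∎

**Proof of Theorem 2(a).** Use this code for every initial stripe. For every final stripe use the interleaved Reed–Solomon code
$$\sum_{v=1}^{k^F+h}c_v\otimes X_v=0 .$$
Its parities are determined by $\sum_{v\le k^F}c_v\otimes X_v$.

Number the $M$ data nodes cell by cell, so that each cell is an interval in both of its stripes. Since $c_{v+e}=\operatorname{diag}(\omega^{se})\,c_v$, the contribution of a cell to its final stripe is determined by its sum $S_I$ in the initial stripe.

If $\varphi(m_i)=0$, read all the data of stripe $i$. Otherwise, choose a maximizing set $J$ in the definition of $\varphi(m_i)$. It contains only cells of size greater than $h$, and for $g\le h$ it can be taken to be a singleton. Apply Proposition 5 to these cells. In either case the cost is $k^I-\varphi(m_i)$. ∎

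## 6. Optimality of the single code

Let $f(\mu)=k^I-\Phi(\mu)$ be the largest possible saving in a stripe with row $\mu$.

**Lemma 6.** *We have $f(\mu)\le\sum_j(\mu_j-h)^+$ and $f(\mu)\le\max\{\varphi(\mu),\kappa\}$.*

*Proof.* By averaging, take an optimum in which $1-\beta_v$ equals $u_j$ on $C_j$ and $w$ on $P$. Then
$$f=\sum_j\mu_ju_j+gw-g,$$
and (2) says that $u(E)\le g$ for decodable $E$.

The set consisting of $P$ and $\min(\mu_j,h)$ nodes from each cell is decodable. Hence
$$f\le\sum_j(\mu_j-h)^+u_j, \tag{8}$$
which proves the first bound.

Call a cell with $\mu_j>h$ *medium* if $\mu_j<g$, and *large* otherwise. Let $u^*$ be the maximum of $u_j$ over large cells, or zero if there are none. Put
$$y_1=h\sum_{\text{medium}}u_j,\qquad y_2=(\bar g-h)u^*+h\sum_{\text{large}}u_j .$$
Take $\bar g$ nodes from a large cell attaining $u^*$, if there is one, and $h$ nodes from every other medium or large cell. This set is decodable, so $y_1+y_2\le g$.

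The medium cells contribute at most $(g-h-1)^+y_1/h=\kappa y_1/g$ to (8).

For $0\le s<u^*$, let $J(s)$ be the set of large cells with $u_j>s$. The large cells contribute
$$\int_0^{u^*}\sum_{j\in J(s)}(\mu_j-h)\,ds\ \le\ \frac{\varphi(\mu)}g\int_0^{u^*}\big(\bar g-h+h|J(s)|\big)\,ds\ =\ \frac{\varphi(\mu)\,y_2}{g}.$$
Thus $f\le(\kappa y_1+\varphi y_2)/g\le\max(\kappa,\varphi)$. ∎

We already know that
$$M-\max_m\sum_if(m_i)=\gamma\le\gamma_1\le\gamma_\varphi .$$
Equality holds throughout as soon as $\max_m\sum_if(m_i)\le\max_m\sum_i\varphi(m_i)$.

**Proof of Theorem 2(c).** Any $p\ge0$ entries in one column of a layout satisfy
$$\sum(m_{ij}-h)\ \le\ a(k^I-h)^++(p-a)(b-h)^+. \tag{9}$$
For $p\le a$, the left side is at most $p(k^I-h)^+$, and (9) follows from $b<k^I$. For $p>a$, the left side is at most $k^F-ph\le a(k^I-h)+(b-h)$.

Suppose $g\le h$. Lemma 6 gives
$$f(\mu)\le\varphi(\mu)=(g/h)\big(\max_j\mu_j-h\big)^+ .$$
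From each row whose maximum exceeds $h$, select one maximal entry. At most $\lambda^I$ entries are selected. Summing (9) over the columns shows that $\gamma$ is at least (3).

Suppose instead that $g>h$ and $b\le h$. Apply (9) to all entries exceeding $h$, and use the first bound of Lemma 6. Again $\gamma$ is at least (3).

For the reverse inequality use the layout of [2]. Put $a$ whole initial stripes into each final stripe. This leaves $\lambda^I-a\lambda^F=\lambda^Fb/k^I<\lambda^F$ initial stripes. Give each of them the $b$ free positions of a different final stripe, and fill the remaining positions arbitrarily. Taking singletons $J$ shows that $\gamma_\varphi$ is at most (3). ∎

**Proof of Theorem 2(b).** If $g\le h+1$, then $\kappa=0$ and Lemma 6 gives $f\le\varphi$. The case $b\le h$ was just proved. So assume $g\ge h+2$ and $b>\theta$.

Choose a layout that maximizes $\sum_i\max\{\varphi(m_i),\kappa\}$. By Lemma 6, it suffices to show that all its rows satisfy $\varphi(m_i)\ge\kappa$. Suppose row $i_0$ does not.

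For every other row $i$, fix a maximizing set $J_i$ in the definition of $\varphi(m_i)$. Say that $i$ is *tied* to column $j$ if $J_i=\{j\}$. Since $\lambda^I<(a+1)\lambda^F$, some column $j$ has at most $a$ rows tied to it. These rows supply at most $ak^I$ data nodes to final stripe $j$. So at least $b$ of its data nodes come from the remaining rows, which include $i_0$.

While $m_{i_0j}<b$, take a node of final stripe $j$ that comes from a row $i\ne i_0$ not tied to $j$. Exchange its destination with that of a node of initial stripe $i_0$ lying outside final stripe $j$. Such a node exists because $b<k^I$. At most $b$ exchanges are made.

Each exchange lowers the $J_i$-term of $\varphi(m_i)$ by at most $g/(g+h)$, because either $j\notin J_i$ or $|J_i|\ge2$. At the end, $\varphi(m_{i_0})\ge b-h$. So the objective has increased by at least
$$b-h-\kappa-\frac{bg}{g+h}=\frac{h}{g+h}(b-\theta)>0 .$$
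This contradicts the choice of layout. ∎

**Proof of Theorem 2(d).** By Lemma 6, each row satisfies $k^I-\varphi\le\Phi$ or $\Phi\ge k^I-\kappa$. In both cases
$$k^I-\varphi\le\frac{k^I}{k^I-\kappa}\,\Phi .$$
Sum over the rows of a layout that is optimal for $\gamma$, and use part (a). ∎

## 7. Merging and splitting LRCs

In the merge and split regimes, each initial stripe has $\lambda^F$ cells of
$$n_0=\min(k^I,k^F)\,(r+\ell)/r$$
nodes each. Put $e^*=\min(n_0,h+\ell)$. For an integer $e=c(r+\ell)+e'$ with $0\le e'<r+\ell$, define
$$\psi_u(e)=c\big((r+\ell)u-\ell\big)^++(e'u-\ell)^+ .$$

**Corollary 7.** *In these regimes, for all $g,h,r,\ell$,*
$$\gamma_1=\lambda^I\min_{u,w\in[0,1]}\big[\lambda^Fn_0(1-u)+g(1-w)\big],$$
*subject to*
$$e_0w+\sum_{j=1}^{\lambda^F}\psi_u\big(\max(e_j,e^*)\big)\le g \tag{10}$$
*for all integers $0\le e_0\le g$ and $0\le e_j\le n_0$ $(j\ge1)$ with $\sum_{j\ge0}e_j\le g+\ell$.*

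*In the merge regime, and in the split regime when $g\le h$, this equals*
$$\lambda^I\lambda^F\big[n_0(1-u)+\psi_u(e^*)\big],$$
*where $u$ is the largest number in $[0,1]$ with $\lambda^F\psi_u(e^*)\le g$.*

*Proof.* By symmetry, take $u_v=u$ on the cells and $u_v=w$ on $P$. By convexity, $\delta$ is maximized over $e$-subsets of a cell by filling groups one at a time. The maximum is $\psi_u(e)$, which is nondecreasing in $e$.

Each constraint (10) is an instance of (4). Conversely, a decodable set $E$ is dominated by the constraint with $e_0=|E\cap P|$, with $e_j=|E\cap C_j|$ for the cells counted in (1), and with $e_j=0$ for the others. This proves the first statement.

If $g\le h$, then always $e_j\le e^*$. If $\lambda^F=1$, the constraints with $e_1>e^*$ come from test sets. These hold automatically, since $\alpha\delta(E)\le\dim Y(E)\le g\alpha$.

In both cases only $gw+\lambda^F\psi_u(e^*)\le g$ remains. Making it tight gives the stated objective, which is nonincreasing in $u$. ∎

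For $h\le r$, the closed form recovers the value in [9] and the $g\le h$ value in [10]. Beyond that range the optimum can be smaller than the earlier formulas. For example, merging $(4,3,2,1)$-codes with $h=3$ costs $\psi_1(4)=2$ per initial stripe, whereas the construction of [8] reads $3$.

For MDS codes, the rank inequalities of [7] are averages of instances of (2). Hence the split formula of [7] also holds for nonlinear codes.

## 8. What remains open

Theorem 1 determines $\gamma$ for all parameters. We have not proved $\gamma_1=\gamma$ in two situations, both outside the merge and split regimes:

1. MDS codes with $g\ge h+2$ and $h<(k^F\bmod k^I)\le\theta$. Here Theorem 2(d) gives $\gamma_1/\gamma\to1$ as $k^I\to\infty$ with $g,h$ fixed.
2. LRCs with $\ell\ge1$.

Our constructions are existence proofs, and we have not optimized the field size or the subpacketization. The subpacketization in Proposition 5 is very large, although a fixed conversion needs only one tensor factor for each initial stripe.

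## References

1. F. Maturana and K. V. Rashmi, Convertible codes: enabling efficient conversion of coded data in distributed storage, *IEEE Trans. Inf. Theory*, 2022.
2. F. Maturana, V. S. C. Mukka and K. V. Rashmi, Access-optimal linear MDS convertible codes for all parameters, ISIT 2020, arXiv:2006.03042.
3. F. Maturana and K. V. Rashmi, Bandwidth cost of code conversions in distributed storage: fundamental limits and optimal constructions, *IEEE Trans. Inf. Theory*, 2023, arXiv:2008.12707.
4. F. Maturana and K. V. Rashmi, Bandwidth cost of code conversions in the split regime, ISIT 2022, arXiv:2205.06793.
5. S. Singhvi, S. Chopra and K. V. Rashmi, Tight lower bounds on the bandwidth cost of MDS convertible codes in the split regime, arXiv:2511.12279.
6. L. Wang and S. Hu, Lower bounds on conversion bandwidth for MDS convertible codes in split regime, arXiv:2511.00953.
7. L. Wang and S. Hu, Optimal conversion bandwidth for MDS convertible codes in the split regime with $r^F<k^F<r^I$, arXiv:2610.08349.
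8. F. Maturana and K. V. Rashmi, Locally repairable convertible codes: erasure codes for efficient repair and conversion, ISIT 2023.
9. S. Chopra, S. Singhvi and K. V. Rashmi, Bandwidth cost of locally repairable convertible codes in the global merge regime, arXiv:2604.15282.
10. H. Shi and W. Fang, Tight bandwidth lower bounds and optimal constructions of locally repairable convertible codes in the global split regime, arXiv:2606.26742.
11. S. Ge, H. Cai and X. Tang, MDS generalized convertible code, arXiv:2407.14304.
12. A. G. Dimakis, P. B. Godfrey, Y. Wu, M. J. Wainwright and K. Ramchandran, Network coding for distributed storage systems, *IEEE Trans. Inf. Theory*, 2010.
13. K. V. Rashmi, N. B. Shah and K. Ramchandran, A piggybacking design framework for read- and download-efficient distributed storage codes, *IEEE Trans. Inf. Theory*, 2017.
14. M. Ye and A. Barg, Explicit constructions of high-rate MDS array codes with optimal repair bandwidth, *IEEE Trans. Inf. Theory*, 2017.
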